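# Analytic Correlation between $\varepsilon'/\varepsilon$ and $K_L\to\pi^0\nu\bar\nu$ in the Littlest Higgs Model with T-Parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Littlest Higgs model with T-parity (LHT), the correlation between $\varepsilon'/\varepsilon$ and rare $K$ decays has so far been known from parameter scans. We derive it analytically for an arbitrary mirror quark mixing matrix. The T-odd contribution to the $K_L\to\pi^0\nu\bar\nu$ amplitude equals a slope $k$ times the normalized T-odd contribution to $-\varepsilon'/\varepsilon$, plus a remainder. We bound the remainder by the T-odd contributions to $B_d$, $B_s$ and $K$ mixing, independently of the scale $f$. The bound covers fine-tuned regions and is asymptotically saturated for nearly degenerate mirror quarks. For a wide range of spectra we prove $0.5\le k\le1.4$. With the chiral perturbation theory value of $\varepsilon'/\varepsilon$ in the Standard Model (SM), taken at $1\sigma$, this gives $Br(K_L\to\pi^0\nu\bar\nu)<1.2\cdot10^{-10}$. We also show that $k$ is negative if the mirror leptons are at least 4.5 times heavier than the mirror quarks. The known anticorrelation is therefore not a general property of the model.

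## 1 Introduction

Electroweak penguins contribute both to rare $K$ decays and to $\varepsilon'/\varepsilon$, so the measured value of this ratio can restrict the rare decays [1]. For the LHT model [2] this was first studied by Blanke, Buras, Recksiegel, Tarantino and Uhlig [3]. They concluded from a scan that a large enhancement of $K_L\to\pi^0\nu\bar\nu$ is unlikely if the SM value of $\varepsilon'/\varepsilon$ is close to the data.

The $Z$ penguin used in [3] was later corrected [4,5], and the scans were repeated [6,7]. The latest of them [7] found that raising $\varepsilon'/\varepsilon$ suppresses $K_L\to\pi^0\nu\bar\nu$.

Analytic correlations are available when one complex coupling governs all $s\to d$ amplitudes [1,8,9]. In that setting, $\varepsilon_K$ and the new NA62 result [10] were recently found to limit the enhancement of $K_L\to\pi^0\nu\bar\nu$ to a factor of five for purely left-handed currents [11].

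The LHT model, however, has two independent complex $s\to d$ couplings. They can be arranged to cancel in $\varepsilon'/\varepsilon$ but not in $K_L\to\pi^0\nu\bar\nu$. They can also cancel in the mixing amplitudes that are meant to constrain them. A scan cannot exclude such regions.

Our goal is a relation that holds for every mixing matrix $V_{Hd}$. We isolate the double insertion $s\to b\to d$ as the only term that spoils the correlation, and then bound it. Double insertions are familiar from supersymmetry [12], as is the use of divided differences for flavour amplitudes [13]. To our knowledge, the bound on the remainder, the range of the slope and its change of sign are new. No scan is used, and the constants follow from elementary integrals.

Section 2 collects the input formulae. Section 3 derives the correlation and Section 4 gives its numerical consequences. We conclude in Section 5. The loop functions and the proofs of the estimates are in the appendices.

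## 2 $\varepsilon'/\varepsilon$ and Rare $K$ Decays in the LHT Model

### 2.1 Basic Formulae

We work at one loop and at order $v^2/f^2$. As in [3,4,6,7], the additional partner fermions discussed in [14] are decoupled. Let $z_1\le z_2\le z_3$ be the squared mirror quark masses, and $y$ a squared mirror lepton mass, all in units of $M_{W_H}^2=g^2f^2$. We write

$$\chi=\frac{v^2}{4f^2},\qquad \xi_i^{\alpha\beta}=V_{Hd}^{*i\alpha}V_{Hd}^{i\beta}\quad(\alpha,\beta=d,s,b),\qquad \xi_i=\xi_i^{sd}.$$

For $F=X,Y,Z,E$, the T-odd sector adds to $\lambda_t=V_{ts}^*V_{td}$ times the corresponding SM function the term

$$\bar F=\chi\sum_i\xi_iF(z_i).\tag{2.1}$$

The functions are given in Appendix A. $X$ and $Y$ also depend on the mirror fermion mass on the flavour conserving side of the box.

The neutrino amplitude is diagonal in the basis of the mirror leptons [4]. Hence

$$Br(K_L\to\pi^0\nu\bar\nu)=\frac{\kappa_L}{3\lambda^{10}}\sum_{n=1}^3\big[A_0+{\rm Im}\,\bar X(y_n)\big]^2,\tag{2.2}$$

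with $\kappa_L=2.231\cdot10^{-10}$ for $\lambda=0.225$ [11]. Here $A_0$ is the SM plus T-even amplitude.

For $\varepsilon'/\varepsilon$ we use the formula of [3,7,15],

$$(\varepsilon'/\varepsilon)_{\rm odd}={\rm Im}\big[P_X\bar X(y_u)+P_Y\bar Y(y_d)+P_Z\bar Z+P_E\bar E\big].$$

We allow the box masses $y_u,y_d$ to take any values in $[1,z_3]$, or to be averaged over such values. It is convenient to define $P=-(P_X+P_Y+P_Z)$, $p_{X,Y}=P_{X,Y}/P$, $p_E=-P_E/P$ and

$$\mathcal E=(1+p_X+p_Y)Z-p_XX-p_YY+p_EE .$$

Then

$$\Delta\equiv-\frac{(\varepsilon'/\varepsilon)_{\rm odd}}{P}={\rm Im}\,\bar{\mathcal E}.\tag{2.3}$$

Finally, the T-odd boxes [16] add to $\lambda_t^2S_0(x_t)$, or to its analogue in the $B$ systems, the amplitude

$$S_{\alpha\beta}=\chi\int_0^\infty dt\,w(t)\,r_{\alpha\beta}(t)^2,\qquad r_{\alpha\beta}(t)=\sum_i\xi_i^{\alpha\beta}\frac{z_i}{t+z_i},\tag{2.4}$$

with $w$ given in (A.4). We set $S_K=S_{sd}$, $S_d=S_{bd}$ and $S_s=S_{bs}$. All integrals over $t$ below run from $0$ to $\infty$.

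### 2.2 Hadronic Input

For $R_6=R_8=1$, the coefficients in [3] give $P=11.3$, $p_X+p_Y=0.10$ and $p_E=0.11$. Rescaling $P_Z$ by the lattice value $B_8^{(3/2)}=0.76$ (see [7]) gives $8.3$, $0.13$ and $0.15$. We cover both cases by assuming throughout

$$p_X,p_Y,p_E\ge0,\qquad p_X+p_Y\le\tfrac16,\qquad p_E\le\tfrac16 .\tag{2.5}$$

We also assume $m_{H1}\ge2M_{W_H}$, that is $z_1\ge4$. Under these conditions $\mathcal E'(z)>1/8$ for $z\ge4$ (Appendix B.4).

## 3 The Correlation

### 3.1 An Exact Relation

Introduce the Hermitian matrix $m=V_{Hd}^\dagger\,{\rm diag}(z_i)\,V_{Hd}$, and let $\alpha,\beta,\gamma$ be three different flavours. We take $z_1<z_3$, since otherwise all T-odd effects vanish. For any function $F$,

$$\sum_i\xi_i^{\alpha\beta}F(z_i)=m_{\alpha\beta}\langle F'\rangle_\gamma+m_{\alpha\gamma}m_{\gamma\beta}\,F[z_1,z_2,z_3],\tag{3.1}$$

where square brackets denote divided differences and

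$$\langle F'\rangle_\gamma=(1-\theta_\gamma)F[z_2,z_3]+\theta_\gamma F[z_1,z_2],\qquad \theta_\gamma=\frac{m_{\gamma\gamma}-z_1}{z_3-z_1}\in[0,1].$$

By polynomial interpolation it suffices to check (3.1) for $F=1,z,z^2$. The first two cases are immediate. The third reads $(m^2)_{\alpha\beta}=m_{\alpha\beta}({\rm tr}\,m-m_{\gamma\gamma})+m_{\alpha\gamma}m_{\gamma\beta}$, which is also true. Note that $\langle F'\rangle_\gamma$ is an average of $F'(z)$ over $[z_1,z_3]$, with a positive weight that does not depend on $F$.

Applying (3.1) to $X$ and $\mathcal E$ and eliminating ${\rm Im}\,m_{sd}$, we obtain

$$\boxed{\ {\rm Im}\,\bar X=k\,\Delta+R,\qquad R=\chi\,W\,{\rm Im}(m_{sb}m_{bd})\ }\tag{3.2}$$

with

$$k=\frac{\langle X'\rangle_b}{\langle\mathcal E'\rangle_b},\qquad W=X[z_1,z_2,z_3]-k\,\mathcal E[z_1,z_2,z_3].$$

The slope $k$ lies between the extrema of $X'/\mathcal E'$ on $[z_1,z_3]$. The same relation holds with $X$ replaced by $Y$ or $Z$, which govern the direct CP violation in $K_L\to\pi^0\ell^+\ell^-$. There is no counterpart for ${\rm Re}\,\bar X$, which explains the weak correlation with $K^+\to\pi^+\nu\bar\nu$ seen in [3].

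Unitarity also gives

$$\sum_i\xi_i^{\alpha\beta}F(z_i)=c_-F[z_2,z_3]+c_+F[z_1,z_2],\tag{3.3}$$

where $c_-=\xi_3^{\alpha\beta}(z_3-z_2)$, $c_+=-\xi_1^{\alpha\beta}(z_2-z_1)$ and $c_-+c_+=m_{\alpha\beta}$.

Suppose that ${\rm Im}\,\xi_1\,{\rm Im}\,\xi_3\le0$, or that two mirror quark masses coincide. Then ${\rm Im}\,c_-$ and ${\rm Im}\,c_+$ do not have opposite signs in the $K$ system. In this case (3.2) holds with $R=0$ and a slope between the same extrema.

### 3.2 The Remainder Is Bounded by Meson Mixing

Let $\Pi=\prod_i(t+z_i)$ and

$$e_0=\frac t\Pi,\qquad e_-=(t+z_1)e_0,\qquad e_+=(t+z_3)e_0,\qquad e_\gamma=(t+m_{\gamma\gamma})e_0 .$$

For $F(z)=z/(t+z)$, equations (3.1) and (3.3) become

$$r_{\alpha\beta}=m_{\alpha\beta}\,e_\gamma-m_{\alpha\gamma}m_{\gamma\beta}\,e_0=c_-e_-+c_+e_+ .\tag{3.4}$$

The weight $w$ is slightly negative near $t=0$. Nevertheless, by (B.1), $(e,e')=\int w\,ee'\,dt$ is a scalar product on the real span of $e_\pm$. The same estimate gives $(e_+,e_-)>0$ and $\|e_-\|\le\|e_\gamma\|\le\|e_+\|$.

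Let $N_\pm=\|e_\pm\|$, let $\vartheta$ be the angle between $e_+$ and $e_-$, and define

$$\kappa=\max_{0\le\theta\le1}\frac{\sqrt{\theta(1-\theta)}\,\|e_+-e_-\|}{\|(1-\theta)e_-+\theta e_+\|}=\frac{\|e_+-e_-\|}{2\sqrt{N_+N_-}\cos(\vartheta/2)} .$$

These quantities depend only on the mirror quark masses. **For every $V_{Hd}$, every $f$ and all mirror lepton masses,**

$$\boxed{\ |R|\le\frac{|W|}{\mu^2}\Big[\sqrt{|S_dS_s|}+\kappa\sqrt{|S_K|\max(|S_d|,|S_s|)}\Big],\qquad\mu^2=N_-^2\cos\vartheta\ }\tag{3.5}$$

The difficulty is that (2.4) contains $r^2$ rather than $|r|^2$, so a mixing amplitude can vanish while $m_{\alpha\beta}$ is large. Call a meson system *regular* if ${\rm Re}(c_-c_+^*)\ge0$. The proof of (3.5) has three steps.

*At most one of the three systems is irregular.* The numbers $\omega_\alpha=V_{Hd}^{3\alpha}V_{Hd}^{*1\alpha}$ sum to zero, and

$$c_-c_+^*=-(z_3-z_2)(z_2-z_1)\,\omega_\alpha^*\omega_\beta .$$

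An irregular system therefore has ${\rm Re}\,\omega_\alpha^*\omega_\beta>0$. Any two systems share a flavour $\alpha$, and ${\rm Re}\,\omega_\alpha^*(\omega_\beta+\omega_\gamma)=-|\omega_\alpha|^2\le0$. So they cannot both be irregular.

*A regular system has no cancellation.* With $C_\pm=c_\pm N_\pm$,

$$S_{\alpha\beta}/\chi=(C_-+C_+)^2-2(1-\cos\vartheta)\,C_-C_+ .$$

Regularity implies $2|C_-C_+|\le|C_-+C_+|^2$ and $|C_-+C_+|\ge N_-|c_-+c_+|$. Hence

$$|S_{\alpha\beta}|\ge\chi\,\mu^2|m_{\alpha\beta}|^2 .\tag{3.6}$$

If both $B$ systems are regular, (3.5) follows at once.

*An irregular $B$ system is controlled by the other two systems.* Suppose $B_d$ is irregular. The first form in (3.4) gives

$$S_d/\chi=(a-a'e^{i\varphi})(a-a'e^{-i\varphi}),\qquad a=m_{bd}\|e_s\|,\quad a'=m_{bs}m_{sd}\|e_0\|,$$

where $\varphi$ is the angle between $e_s$ and $e_0$. Thus $|a|\le\sqrt{|S_d|/\chi}+|a'|$.

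The $ss$ entry of the positive semidefinite matrix $(m-z_1)(z_3-m)$ yields $|m_{bs}|^2\le(z_3-z_1)^2\theta_s(1-\theta_s)$. Since $e_+-e_-=(z_3-z_1)e_0$, this means $|m_{bs}|\,\|e_0\|\le\kappa\|e_s\|$. Therefore

$$|m_{bd}|\le\frac1{N_-}\sqrt{|S_d|/\chi}+\kappa\,|m_{sd}| .$$

The $K$ and $B_s$ systems are regular, so (3.6) bounds $m_{sd}$ and $m_{sb}$. With $\mu\le N_-$ we arrive at (3.5). If $B_s$ is irregular, exchange $s$ and $d$.

The argument applies equally to $Y$ and $Z$, and to any other $\mu\le N_-$ for which (3.6) holds in regular systems.

The coefficient in (3.5) cannot be lowered in general. Take equal diagonal entries of $m$, $m_{sd}=0$, $m_{sb}$ real and $m_{bd}$ imaginary, and let the off-diagonal entries tend to zero. Then $\vartheta,\kappa\to0$, and the ratio of the two sides of (3.5) tends to one. For $y=z_i\gg1$ and $p_X=p_Y=0$ one has $W=1/(96z)$ and $N_-^2=1/(12z)$, so the coefficient is $1/8$.

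### 3.3 Constants for a Range of Spectra

Consider all spectra with

$$2M_{W_H}\le m_{H1},\qquad m_{H3}\le3m_{H1},\qquad M_{W_H}\le m_{H\ell}\le m_{H1}.\tag{3.7}$$

For $f=1$ TeV this includes every mirror quark spectrum between 1.5 and 4.5 TeV.

Let $n^2=\int e_-^2\,dt$. In Appendix B we prove that (3.6) holds with $\mu^2=0.22\,n^2$, and that $\kappa\le0.8$ and $|W|\le0.11\,n^2$. We also bound $X'/\mathcal E'$ from both sides. The result is

$$\boxed{\ \tfrac12\le k\le\tfrac75,\qquad |R|\le\tfrac12\Big[\sqrt{|S_dS_s|}+0.8\sqrt{|S_K|\max(|S_d|,|S_s|)}\Big]\ }\tag{3.8}$$

It holds for all $V_{Hd}$, all $f$ and all hadronic parameters in (2.5). By the example above, the prefactor $1/2$ is within a factor of four of the best possible one.

### 3.4 Heavy Mirror Leptons

The box in $X$ contains a negative term that grows with $y$. Define

$$\psi(\rho)=\int\frac{\rho\,t\,dt}{(t+\rho)(t+1)^2}=\frac{\rho^2\log\rho}{(\rho-1)^2}-\frac{\rho}{\rho-1}.$$

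This function increases, with $\psi(1)=1/2$, $\psi(9)=1.656$ and $\psi(20)=2.267$. The weight $\hat X_0$ in (A.2) satisfies $0\le\hat X_0\le0.4$, so (A.1) gives

$$\frac18-\frac{\psi(y/z)}{16}-\frac3{64z}\ \le\ X'(z)\ \le\ \frac18-\psi(y/z)\Big(\frac1{16}-\frac{0.4}{y}\Big).$$

For $z\ge4$, the left side is positive if $y\le9z$, and the right side is negative if $y\ge20z$. Since $\mathcal E'>0$, we find for every $V_{Hd}$

$$\boxed{\ k>0\ \text{ if }\ m_{H\ell}\le3\,m_{H1},\qquad k<0\ \text{ if }\ m_{H\ell}\ge4.5\,m_{H3}\ }\tag{3.9}$$

As an example take $f=2$ TeV, $y=100$, $m_{\alpha\alpha}=4.5$, $m_{sd}=-ia$ and $m_{sb}=m_{bd}=0$. The mirror quarks then have masses near 2.8 TeV and the mirror leptons 13 TeV. This respects the four-fermion bound $m_{H\ell}\lesssim4.8f^2/{\rm TeV}$ [17].

Here $S_d=S_s=R=0$. Since $S_K$ is real, $\varepsilon_K$ receives no T-odd contribution. For $P\ge8$, a shift $(\varepsilon'/\varepsilon)_{\rm odd}=+5\cdot10^{-4}$ is reached at some $0<a<0.133$. There (B.1) gives $|S_K|<4\cdot10^{-6}$, which is less than 10% of $\Delta M_K$.

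By (3.9), $K_L\to\pi^0\nu\bar\nu$ is *enhanced* together with $\varepsilon'/\varepsilon$, opposite to the pattern found in [7]. The price is a large mirror lepton Yukawa coupling, $m_{H\ell}/(\sqrt2f)=4.6$, for which higher orders may be sizeable.

## 4 Numerical Consequences

We allow the T-odd amplitudes to reach 30% of the SM value in $B_d$ mixing and 15% in $B_s$ mixing. For comparison, the fit in [18] gives relative new contributions of $0.075^{+0.153}_{-0.064}$ and $0.048\pm0.048$. In the $K$ system we allow half of the measured $\Delta M_K$, while $\varepsilon_K$ makes ${\rm Im}\,S_K$ negligible on this scale.

With $S_0(x_t)=2.3$, $|V_{td}|=0.0086$, $|V_{ts}|=0.041$, $F_K=156$ MeV, $\hat B_K=0.76$ and $\eta_2=0.57$, these limits are

$$|S_d|\le5.1\cdot10^{-5},\qquad|S_s|\le5.8\cdot10^{-4},\qquad|S_K|\le2.3\cdot10^{-5}.$$

Equation (3.8) then gives $|R|\le1.33\cdot10^{-4}$.

The SM prediction $Br(K_L\to\pi^0\nu\bar\nu)=3.05\cdot10^{-11}$ [11] corresponds to $A_0=2.13\cdot10^{-4}$. To leave room for a modest T-even contribution we take $2.0\le10^4A_0\le2.3$. We further take $8\le P\le12$ and $(\varepsilon'/\varepsilon)_{\rm odd}\le2\cdot10^{-3}$.

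In units of $10^{-4}$, the measured $\varepsilon'/\varepsilon$ is $16.6\pm2.3$. The SM estimates collected in [11] are $5\pm2$ from Dual QCD, $14\pm5$ from chiral perturbation theory (ChPT) and $21.7\pm8.4$ from lattice QCD [19]. Neglecting the small T-even shift, each implies a lower limit on $(\varepsilon'/\varepsilon)_{\rm odd}$. Inserting (3.2) and (3.8) in (2.2) gives Table 1.

| SM input | $10^4\,(\varepsilon'/\varepsilon)_{\rm odd}\ge$ | any $V_{Hd}$ | $R=0$ |
|---|---|---|---|
| Dual QCD, $2\sigma$ | $+5$ | 7.9 | 3.0 |
| ChPT, $1\sigma$ | $-3$ | 11.6 | 5.4 |
| ChPT, $2\sigma$ | $-9$ | 18.2 | 10.1 |
| Lattice, $1\sigma$ | $-14$ | 24.9 | 15.2 |

*Table 1: Upper bounds on $10^{11}\cdot Br(K_L\to\pi^0\nu\bar\nu)$ for all spectra in (3.7). The last column applies if $m_{sb}m_{bd}$ is real, if ${\rm Im}\,\xi_1\,{\rm Im}\,\xi_3\le0$, or if two mirror quark masses coincide.*

With the ChPT input at $1\sigma$, the enhancement over the SM is at most a factor 3.8 for any $V_{Hd}$. The factor of five in [11] rests on a single phase common to $\Delta S=1$ and $\Delta S=2$ transitions. In the LHT model this holds when $m_{sb}m_{bd}=0$ or when two masses coincide, and there our bound is a factor 1.8. With the present lattice input our general bound is weaker than five, but it still requires no assumption on the phases.

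## 5 Conclusions

We have replaced the scan-based correlation between $\varepsilon'/\varepsilon$ and $K_L\to\pi^0\nu\bar\nu$ by a relation valid for all $V_{Hd}$. Our findings are as follows.

- The correlation is linear up to a single double insertion, see (3.2).
- Meson mixing bounds this term even in fine-tuned regions, because only one of the $K$, $B_d$ and $B_s$ amplitudes can cancel. The bound (3.5) is asymptotically sharp and also covers the functions entering $K_L\to\pi^0\ell^+\ell^-$.
- For the spectra (3.7) and the inputs of Section 4, an order-of-magnitude enhancement of $K_L\to\pi^0\nu\bar\nu$ is excluded rather than merely unlikely.
- The sign of the correlation is set by the ratio of mirror lepton to mirror quark masses, see (3.9).

These statements concern the one-loop formulae of Section 2. We have worked out mass-independent constants only for $K_L\to\pi^0\nu\bar\nu$, and they are not optimal. A better SM prediction for $\varepsilon'/\varepsilon$ or tighter limits from $B$ mixing would sharpen Table 1 directly through (3.8).

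## Appendix A: Explicit Formulae for the Loop Functions

The functions $\chi X$ and $\chi Y$ are $J^{\nu\bar\nu}$ and $J^{\mu\bar\mu}$ in Eqs. (20) and (23) of [4]. In terms of the SM functions $C_0,D_0,E_0$ and $\eta=\tan^2\theta_W/5\simeq0.060$, the remaining ones are [3,6,20]

$$Z=C_0(z)+\tfrac14\Big[D_0(z)-\tfrac16E_0(z)-\tfrac1{30}E_0(z/\eta)\Big],\qquad E=\tfrac32E_0(z)+\tfrac1{10}E_0(z/\eta).$$

Using $\log z/(z-1)=\int dt/[(t+1)(t+z)]$ and its divided differences, each function can be written as

$$F'(z)=c_F+\int\frac{\hat F(t)\,dt}{(t+z)^2},\qquad F[z_1,z_2,z_3]=-\int\frac{\hat F}{\Pi}\,dt.\tag{A.1}$$

Here $c_F=1/8$ for $X,Y,Z,\mathcal E$, and $c_E=0$. The weight $\hat F(t)$ is the coefficient of $\log z$ in $F(z)$, evaluated at $z=-t$. Put

$$x=\frac1{1+t},\qquad x'=\frac\eta{\eta+t}\le x,\qquad\phi_y=\frac y{t+y},\qquad\nu_\pm=1\pm\frac{x'}{5x}.$$

For $F=X,Y$ one finds

$$\hat F=(1-\phi_y)\hat F_0-\phi_y\Big[\frac t{16}+\frac3{16}x(1-x)\Big],\tag{A.2}$$

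$$\hat X_0=\tfrac38(1-x^2)+\tfrac3{16}x(1-x)\nu_-^2,\qquad\hat Y_0=\tfrac38(1-x)^2-\tfrac3{16}x(1-x)\nu_+^2 .$$

The other two weights are

$$\hat Z=\tfrac13-\tfrac54x+\tfrac34x^2+\tfrac18g(x)+\tfrac1{120}g(x'),\qquad\hat E=-\tfrac32g(x)-\tfrac1{10}g(x'),\tag{A.3}$$

where $g(x)=x^2(9-2x-3x^2)/6$. On $[0,1]$ this function increases to $2/3$ and satisfies $\frac23x^2\le g\le\frac32x^2$.

After use of $\sum_i\xi_i^{\alpha\beta}=0$, the box function $F_H$ of [16] takes the form (2.4) with

$$w=\tfrac14+\tfrac32x(1-x)-\tfrac34x^2(\nu_+^2-1).\tag{A.4}$$

As a check, the mirror-lepton-mass dependent part of (A.2) for $Y$ is $\hat Y-\hat Y_0=-t\,w\,\phi_y/4$. This is required because the two boxes have the same structure.

## Appendix B: Proofs of the Estimates

We repeatedly use Chebyshev's inequality in the following form: multiplying a positive density by an increasing function cannot raise the average of a decreasing function. Raising $z_i$ multiplies $1/(t+z_i)$ by an increasing function of $t$. Such averages are therefore largest for the smallest allowed masses. We call this *ordering*.

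### B.1 Positivity

From (A.4), $\frac14+\frac32x(1-x)-0.33\,\eta/t\le w\le\frac58$. Hence $w_-=\max(\frac14-w,0)$ is at most $0.021/t$ and vanishes for $t\ge0.14$.

Let $Q$ be a polynomial of degree at most two that is non-negative for $t\ge0$, and let $\rho=Qe_0^2$. We claim that, for $z_1\ge4$,

$$\int w_-\rho\le2\cdot10^{-4}\int\rho,\qquad\text{so that}\qquad0.249\int\rho\le\int w\rho\le\tfrac58\int\rho .\tag{B.1}$$

Apply ordering to the majorant of $w_-$ to set all $z_i=4$. Any such $Q$ is a square plus a non-negative multiple of $t$, and the case $Q=t$ follows from $Q=1$ by ordering.

For a square, write $Q=(t+4)^2q(u)^2$, with $u=t/(t+4)$ and $q$ linear. Then $\int\rho=\frac14\int_0^1u^2q^2du$. Inverting the $2\times2$ moment matrix gives $\max_{[0,1]}q^2\le48\int_0^1u^2q^2du$. The ratio in question is thus at most $0.021\cdot\frac12(0.14)^2\cdot192/256<2\cdot10^{-4}$.

### B.2 The Constants $\mu$ and $\kappa$

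From now on $z_3\le9z_1$. Write $e_+=e_-(1+h)$ with $h=(z_3-z_1)/(t+z_1)$, and let $(\cdot)_+$ denote the positive part. We first show

$$\int e_-^2h^2\le1.57\,n^2,\qquad\int e_-^2(h-2)_+^2\le0.242\,n^2 .\tag{B.2}$$

Rescale to $z_1=1$ and use ordering to set $z_2=1$. Then $n^2$ decreases with $z_3$, so $n^2\ge\frac5{32}-\frac9{256}\log9>0.0790$. The first integral increases with $z_3$ and equals $0.1234$ at $z_3=9$. The second is at most

$$\frac4{81}\int_0^3\frac{t^2(3-t)^2}{(t+1)^4}dt=\frac4{81}\Big(\frac{57}4-20\log2\Big)=0.01911 .$$

This proves (B.2).

In a regular system with $m_{\alpha\beta}\neq0$ we have $r_{\alpha\beta}=m_{\alpha\beta}\,e_-(1+\varrho h)$, where $\varrho=c_+/m_{\alpha\beta}$. Regularity means $|\varrho|^2\le c\equiv{\rm Re}\,\varrho$. Hence $|1+\varrho h|\le1+h$ and

$${\rm Re}(1+\varrho h)^2\ge1-ch(h-2)+2c^2h^2\ge1-\tfrac18(h-2)_+^2 .$$

Now split $w=\max(w,\frac14)-w_-$, and note that $\int e_+^2\le5.1\,n^2$ by (B.2). Taking the real part gives

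$$\frac{|S_{\alpha\beta}|}{\chi|m_{\alpha\beta}|^2}\ge\Big(\frac14-\frac5{64}\cdot0.242-2\cdot10^{-4}\cdot5.1\Big)n^2>0.22\,n^2 .$$

Also $0.22\,n^2\le N_-^2$ by (B.1), as required in Section 3.2.

For $\kappa$, (B.1) and (B.2) give $(e_-,e_-h)\ge0$ and $H\equiv\|e_-h\|^2/N_-^2\le3.95$. Therefore

$$\kappa^2\le\max_\theta\frac{\theta(1-\theta)H}{1+\theta^2H}=\frac{\sqrt{1+H}-1}2<0.64 .$$

### B.3 Three Integrals

With $\phi_i=\phi_{z_i}$, we have

$$\int\frac{dt}\Pi\le\frac{3n^2}{2z_1},\qquad\int\frac{t\phi_1}\Pi dt\le\frac{n^2}2,\qquad\int\frac{t\phi_3}\Pi dt\le1.9\,n^2 .\tag{B.3}$$

For the first, $z_1/\Pi$ increases with $z_1$, so set $z_1=z_2$. With $u=t/(t+z_2)$, partial integration gives $\int z_2\,dt/\Pi=\int u\,dt/(t+z_3)^2$, while $n^2=\int u^2dt/(t+z_3)^2$. This measure has a non-decreasing density in $u\in[0,1]$, so the ratio is at most $3/2$.

The second integral is $\int z_1e_-\,dt/(t+z_1)^2$. Substituting $t\to z_1^2/t$ on $(0,z_1)$, its derivative with respect to $z_1$ becomes

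$$\int_{z_1}^\infty\frac{t-z_1}{(t+z_1)^3}\big[e_-(t)-e_-(z_1^2/t)\big]dt .$$

This is non-negative because $z_1^2\le z_2z_3$. At $z_1=z_2$, partial integration gives exactly $n^2/2$.

For the third, rescale to $z_3=9$ and lower $z_1$ to $1$. Both sides decrease with $z_2$. The integral is below $0.105$ at $z_2=1$ and below $0.070$ at $z_2=3$. Meanwhile $n^2>0.0586$ at $z_2=3$ and $n^2=1/27$ at $z_2=9$. Treating the intervals $[1,3]$ and $[3,9]$ separately proves the claim.

### B.4 Upper Bound on $k$ and Lower Bound on $W$

By (A.2), $\hat X$ decreases with $y$ and $\hat Y\le\hat X$. For $y\ge1$ both are therefore at most

$$A(x)=\tfrac1{16}\big(5-2x-15x^2+12x^3\big).$$

Moreover $A-\hat Z\le-\frac1{48}+\frac98x-\frac{85}{48}x^2+\frac34x^3<\frac15$ on $[0,1]$. With (2.5) and (A.3) it follows that

$$\hat{\mathcal E}\ge B(x)=\tfrac3{10}-\tfrac54x+\tfrac{11}{20}x^2 .$$

The integrals $J_{ab}=\int x^a(t+4)^{-b}dt$ obey $3J_{ab}=J_{a,b-1}-J_{a-1,b}$, with $J_{11}=\frac13\log4$. They give the following normalized averages.

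| density | $\langle x\rangle$ | $\langle x^2\rangle$ | $\langle x^3\rangle$ |
|---|---|---|---|
| $(t+4)^{-2}$ | 0.2828 | 0.1448 | 0.0943 |
| $(t+4)^{-3}$ | 0.4208 | 0.2459 | 0.1694 |

$B$ decreases with $x$, and its average in the first row is $0.026>0$. By ordering, $\mathcal E'(z)>1/8$ for $z\ge4$. This step does not use $z_3\le9z_1$.

Next,

$$A-\tfrac75B=-0.1075+1.625x-1.7075x^2+0.75x^3$$

increases with $x$, and its two averages are below $0.176$ and $0.284$. The first gives $X'-\frac75\mathcal E'\le-0.05+0.176/z<0$, and hence $k\le7/5$.

Furthermore $A-\frac12B\le0.23$ on $[0,1]$. By linearity in $k$, ordering and (B.3), we find for $\frac12\le k\le\frac75$

$$-W\le\int\frac{A-kB}{\Pi}dt\le0.284\cdot\tfrac38\,n^2<0.11\,n^2 .$$

### B.5 Lower Bound on $k$ and Upper Bound on $W$

For $y\le z_1$ and any number $0\le k\le\frac75$ we claim

$$k\hat{\mathcal E}-\hat X\le\Big(\frac1{16}+\frac{7k}{192}\Big)t\phi_1+\frac k{96}\,t\phi_3+\frac3{64}+0.01125\,k .\tag{B.4}$$

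From (A.2),

$$-\hat X\le\tfrac1{16}t\phi_1+\tfrac3{64}-\tfrac38(1-\phi_1)(1-x^2).$$

The boxes inside $\hat{\mathcal E}$ satisfy $-\hat X,-\hat Y\le\frac1{16}t\phi_3+0.27\,x(1-x)$, and $\hat E\le0$. With $K=7k/6<5/3$, it therefore remains to show

$$K\hat Z\le\frac t{t+z_1}\Big[\frac{Kz_1}{32}+\frac38(1-x^2)\Big].$$

For $x\ge\frac12$ this is trivial, since $\hat Z\le\frac13-\frac54x+\frac34x^2+\frac4{45}<0$. For $x\le\frac12$ we use $\hat Z\le\frac13-\frac54x+\frac{19}{20}x^2$. The right side is monotonic in $z_1$, so only two cases need checking.

- For $z_1=\infty$ we need $\frac{35}{96}x-\frac54x^2+\frac{19}{20}x^3\le\frac1{32}$. The maximum on $[0,\frac12]$ is $0.0307$, attained at $x=0.185$.
- For $z_1=4$ we need $K\big(\frac5{24}-\frac x8-2.8x^2+2.85x^3\big)\le\frac38(1-x)(1-x^2)$. The bracket is at most $\frac5{24}-\frac x8-x^2$, and the right side is at least $\frac38(1-x-x^2)$. The inequality then follows from $\frac1{36}-\frac x6+\frac{31}{24}x^2>0$.

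This proves (B.4). Setting $k=\frac12$ and using (A.1), we obtain for $z_1\le z\le z_3$

$$\tfrac12\mathcal E'-X'\le-\frac1{16}+\frac{31}{384}\psi(1)+\frac{\psi(9)}{192}+\frac{0.0525}4<-0.0625+0.0622<0 .$$

Hence the slope is at least $1/2$.

Finally, $W=\int(k\hat{\mathcal E}-\hat X)\,dt/\Pi$. Inserting (B.4) with $k\le\frac75$ and using (B.3) gives

$$W\le(0.0568+0.0278+0.0235)\,n^2<0.11\,n^2 .$$

This completes the proof of (3.8).
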